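\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\cost}{\mathsf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
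\newtheorem{exm}[theorem]{Example}
\numberwithin{equation}{section}

\title[Nonlocal-interaction equation with singular weights]{Nonlocal-interaction equation on graphs with singular weights:\\ sharp well-posedness and convergence rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the upwind nonlocal-interaction equation (NL$^2$IE) of Esposito, Patacchini, Schlichting and Slep\v{c}ev for singular edge weights, for which the total jump rate may be infinite. We prove existence for arbitrary initial measures without a pointwise bound on the weights near the diagonal. On random samples of an arbitrary probability measure, the graph dynamics almost surely converge along subsequences to solutions, for every admissible non-increasing radial weight. For weights of order $s\in[1,2)$ on an $m$-dimensional vertex set (smooth if $s>1$), solutions are unique and stable whenever the interaction kernel is of class $C^s$, meaning Lipschitz if $s=1$. The whole sequence of graph solutions then converges at the rate $n^{-\theta+o(1)}$, where $\theta=\min\{(2-s)/m,1/2\}$. We show that both the regularity threshold and the exponent are optimal.
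\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
\begin{itemize}
\item $\cP(A)$ denotes the Borel probability measures on $A$, and $\rightharpoonup$ denotes narrow convergence.
\item $B_r(x)$ is the closed ball and $A_R(x)=\{y:R\le|x-y|<2R\}$. The first coordinate of $x$ is $x^1$, and $\be=(1,0,\dots,0)$. A dyadic number is an integer power of $2$.
\item $\cost(x,y)=1\wedge|x-y|$, and $[\ph]_\gamma=\sup_{x\ne y}|\ph(x)-\ph(y)|/\cost(x,y)^\gamma$ for $0<\gamma\le1$.
\item $\sd_\gamma$ is the transport distance with cost $\cost^\gamma$. By Kantorovich duality \cite[Theorem 5.10]{Vil},
\[
\sd_\gamma(\rho,\sigma)=\min_\pi\iint\cost^\gamma\di\pi=\max_{[\ph]_\gamma\le1}\int\ph\di(\rho-\sigma),
\]
where $\pi$ ranges over couplings. Optimizers satisfy $\ph(x)-\ph(x')=\cost(x,x')^\gamma$ $\pi$-a.e. The distance $\sd=\sd_1$ metrizes narrow convergence, and $\sd\le\sd_\gamma\le\sd^\gamma$.
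\item $\cC^1$ is the class of \emph{Lipschitz} functions. For $1<\alpha<2$, $\cC^\alpha$ consists of the Lipschitz functions whose gradient is globally $(\alpha-1)$-H\"older.
\item The positive constants $c,C$ may change from line to line. They never depend on the number $n$ of vertices or on the sample.
\end{itemize}

\section{Introduction}
Esposito, Patacchini, Schlichting and Slep\v{c}ev \cite{EPSS} introduced an upwind gradient flow of the interaction energy on graphs, together with its continuum counterpart. We ask when the continuum equation has a solution, when that solution is unique, and how fast the graph dynamics approach it.

\subsection{Graph setting}
Let $X_n=\{x_1,\dots,x_n\}\subset\Rd$ be the vertices, $\eta\ge0$ a symmetric edge weight and $K$ a symmetric interaction kernel. A distribution of mass $\rho=\sum_i\rho_i\delta_{x_i}$ evolves according to
\begin{gather}
\frac{\mathrm d\rho_i}{\mathrm dt}=\frac1n\sum_{j=1}^n\bigl(\rho_j\,q_\rho(x_j,x_i)-\rho_i\,q_\rho(x_i,x_j)\bigr),\label{eq:ode}\\
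q_\rho(x,y)=v_\rho(x,y)_+\,\eta(x,y),\qquad v_\rho(x,y)=\int\bigl(K(x,z)-K(y,z)\bigr)\di\rho(z).\label{eq:q}
\end{gather}
Thus mass jumps towards lower values of the potential it generates. The system has a unique global solution on the simplex. An external potential $P$ is included by adding $P(x)+P(z)$ to $K(x,z)$.

\subsection{General setting and results}
When the vertices are described by a Radon measure $\mu$ on $\Rd$, the equation becomes
\begin{equation}\label{eq:main}\tag{NL$^2$IE}
\partial_t\rho_t=\cL_{\rho_t}^*\rho_t,\qquad \cL_\rho\ph(x)=\int\bigl(\ph(y)-\ph(x)\bigr)q_\rho(x,y)\di\mu(y).
\end{equation}
We recover \eqref{eq:ode} by taking $\mu^n=\frac1n\sum_i\delta_{x_i}$ as the base measure, and we denote the corresponding generator by $\cL^n_\rho$.

In \cite{EPSS} the kernel $K$ is Lipschitz, and $|x-y|^2\eta(x,y)$ obeys two integral conditions, recalled below as \ref{A1} and \ref{A2}. Weak solutions are identified there with curves of maximal slope \cite[Theorem 3.9]{EPSS}. Limits of solutions for base measures $\mu^n\rightharpoonup\mu$ are shown to be solutions, provided that the two conditions hold \emph{uniformly in $n$} \cite[Theorem 3.14]{EPSS}. Existence follows if $\mu$ is finite, $\rho_0\ll\mu$ and $|x-y|^2\eta$ is bounded \cite[Theorem 3.15]{EPSS}. No uniqueness or rate is obtained.

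The model singular weight is
\begin{equation}\label{eq:frac}
\eta(x,y)=|x-y|^{-d-s}\,\one_{\{|x-y|\le1\}},\qquad 1\le s<2.
\end{equation}
It satisfies \ref{A1} and \ref{A2} for the Lebesgue measure. If $d+s>2$, however, it violates \ref{A1} for every empirical measure. Moreover, the total jump rate is typically infinite.

\subsubsection*{Existence and continuum limit}
Theorem \ref{thm:exist} gives existence for every initial measure under \ref{A1}, \ref{A2} and a mild continuity condition on $\eta$. Theorem \ref{thm:limit} shows that, for i.i.d.\ samples of a probability measure $\mu$, graph solutions almost surely converge along subsequences to solutions of \eqref{eq:main}. No bound on the empirical measures is assumed. The only additional hypothesis, \ref{A3}, is automatic for non-increasing radial weights and also when $|x-y|^2\eta$ is bounded. Example \ref{ex:highway} shows that it cannot be omitted.

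\subsubsection*{Uniqueness and rate of convergence}
Suppose that the vertex set has dimension $m$ and that $\eta\lesssim|x-y|^{-m-s}$, in the sense of Section \ref{sec:order}. For $K\in\cC^s$ we prove uniqueness and Lipschitz stability in $\sd_\gamma$ for every $\gamma\in(s-1,1)$ (Theorem \ref{thm:unique}). For compactly supported $\mu$ and every $\kappa\in(0,1)$ we then obtain, with high probability,
\begin{equation}\label{eq:rate}
\sup_{t\le T}\sd(\rho^n_t,\rho_t)\le C\bigl(\sd(\rho_0^n,\rho_0)+n^{-\theta}\bigr)^{1-\kappa},\qquad \theta=\min\Bigl\{\frac{2-s}{m},\frac12\Bigr\}
\end{equation}
(Theorem \ref{thm:rate}). The case $s=1$ includes less singular weights. It allows every kernel considered in \cite{EPSS} and requires no smoothness of $\mu$.

\subsubsection*{Optimality}
For the weight \eqref{eq:frac} with $s>1$, uniqueness fails in $\cC^\alpha$ for every $\alpha<s$, in every dimension. If $d\ge2$ and the density of $\mu$ is discontinuous, it can fail even for linear $K$ (Theorem \ref{thm:nonunique}). Hence the standing assumptions of \cite{EPSS} do not imply uniqueness. The exponent $\theta$ cannot be increased (Theorem \ref{thm:lower}). Appendix \ref{app} shows that the example proposed on heuristic and numerical grounds in \cite[Section 1.2]{EPSS} does not form atoms in finite time.

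For $s>1$ we leave open the case of smooth domains with boundary. We also do not know whether uniqueness below the threshold is restored for bounded initial densities.

\subsection{Relation to earlier work}
Esposito, Patacchini and Schlichting \cite{EPS} proved well-posedness by a contraction in total variation, assuming that $\eta$ and the total jump rates are bounded. That approach has been extended to co-evolving graphs \cite{EM,CEM}. Esposito, Heinze and Schlichting \cite{EHS} extended \cite{EPSS} to $\sigma$-finite base measures and established the local limit, for weights with $|x-y|^2\eta$ bounded. Systems with several species are treated in \cite{HPS}. Rates on random graphs are known for other nonlocal evolutions; see \cite{Med,HFCE}. To our knowledge, there is no earlier uniqueness theorem for \eqref{eq:main} with infinite jump rates, and no earlier convergence rate on random samples.

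Several of our tools are standard. The existence proof is a truncation argument of the kind used for jump processes with continuous coefficients \cite{Str}. Differentiating a transport distance through its Kantorovich potentials follows \cite{ACJ}; see \cite{NPS,FP} for related duality and coupling arguments. Section \ref{sec:limit} uses a counting argument from the theory of greedy lattice animals \cite{CGGK}, and Lemma \ref{lem:quad} is dyadic chaining as in \cite{Dud,FG}. Our two main new steps are a construction of test functions that are constant where the random graph is abnormally fast (Proposition \ref{prop:short}), and a one-sided estimate for the upwind generator at critical regularity (Lemma \ref{lem:gen}).

\section{Weak solutions and their existence}

\subsection{Weights and kernels}
Throughout, $\eta$ is Borel, symmetric and non-negative, with $\eta(x,x)=0$. The kernel $K$ is symmetric and $L$-Lipschitz in each variable. This is the class of kernels in \cite{EPSS}, since condition (K3) there implies a global Lipschitz bound by subdivision of segments. Put
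\[
S(r)=\sup_{x\in\Rd}\int_{B_r(x)}|x-y|^2\eta(x,y)\di\mu(y),\qquad C_\eta=\sup_{r>0}S(r).
\]
In this section and the next we assume the following.
\begin{enumerate}[label=\textbf{(W)}]
\item\label{W} $\eta$ is bounded on compact subsets of $\{x\ne y\}$. For every $x$, it is continuous at $(x,y)$ for $\mu$-a.e.\ $y\neq x$.
\end{enumerate}
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} $C_\eta<\infty$.
\item\label{A2} $S(r)\to0$ as $r\to0$.
\end{enumerate}
Condition \ref{W} holds if $\eta$ is continuous off the diagonal. It also holds for \eqref{eq:frac} if $\mu\ll\Leb$.

\begin{definition}\label{def:sol}
A narrowly continuous curve $\rho\colon[0,T]\to\cP(\Rd)$ is a \emph{weak solution} of \eqref{eq:main} if, for all $\ph\in C_c^\infty(\Rd)$ and $t\le T$,
\begin{equation}\label{eq:weak}
\int\ph\di(\rho_t-\rho_0)=\int_0^t\!\!\int\cL_{\rho_\tau}\ph\di\rho_\tau\di\tau .
\end{equation}
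\end{definition}

This is \cite[Definition 3.1]{EPSS} without the requirement of finite second moments. The version of \ref{A1} in \cite{EPSS} also bounds fourth moments. Under the assumptions made there, finite second moments are propagated, and the solutions are curves of maximal slope \cite[Lemma 2.16 and Theorem 3.9]{EPSS}.

\begin{rem}
In \cite{EPSS}, $\eta$ is only required to be continuous on $\{\eta>0\}$. Read literally, this is too weak for existence, even under the other hypotheses of \cite[Theorem 3.15]{EPSS}. Take $d=1$, $\mu=\delta_0+\Leb|_{(0,1/2)}$, $K(x,z)=-x-z$ and $\rho_0=\delta_0$. Let $\eta(0,y)=\eta(y,0)=1/(y^2\log(1/y))$ for $0<y<1/2$, and $\eta=0$ otherwise. Away from the origin, a solution $\rho_t$ must equal the infinite measure $y\,\eta(0,y)\di y$ multiplied by $\int_0^t\rho_\tau(\{0\})\di\tau$. This factor must therefore vanish. But then $\rho_t=\delta_0$ for all $t$, a contradiction.
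\end{rem}

\subsection{Compactness and existence}
The velocity $v_\rho$ is $L$-Lipschitz in each variable, and
\begin{equation}\label{eq:v}
|v_\rho(x,y)|\le L|x-y|,\qquad |v_\rho(x,y)-v_\sigma(x,y)|\le 2L\,(1\vee|x-y|)\,\sd(\rho,\sigma).
\end{equation}

\begin{lemma}[Continuity of the generator]\label{lem:cont}
Let $[\ph]_1<\infty$. Then $|\cL_\rho\ph|\le LC_\eta\Lip(\ph)$, the map $(\rho,x)\mapsto\cL_\rho\ph(x)$ is continuous, and weak solutions satisfy \eqref{eq:weak} for $\ph$.
\end{lemma}
\begin{proof}
The bound follows from \eqref{eq:v}. Insert into the integral a continuous cut-off in $|x-y|$, with values in $[0,1]$, compactly supported in $(0,\infty)$ and equal to $1$ on $[\eps,1/\eps]$. This changes $\cL_\rho\ph$ by at most $L[\ph]_1(S(\eps)+\eps C_\eta)$. The truncated integral is continuous by \ref{W}, \eqref{eq:v} and dominated convergence. For the last claim, approximate $\ph$ pointwise by uniformly bounded, uniformly Lipschitz functions in $C_c^\infty$.
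\end{proof}

Testing with $1\wedge\dist(\cdot,M)$ shows that a solution which starts in $\cP(M)$ stays there, for any closed set $M\supseteq\supp\mu$. For a narrowly continuous curve $\sigma$, define
\[
\Def(\sigma)=\sup_{t\le T}\ \sup_{[\ph]_1\le1}\Bigl|\int\ph\di(\sigma_t-\sigma_0)-\int_0^t\!\!\int\cL_{\sigma_\tau}\ph\di\sigma_\tau\di\tau\Bigr|.
\]

\begin{lemma}[Compactness]\label{lem:compact}
If $\sigma^k_0\rightharpoonup\rho_0$ and $\Def(\sigma^k)\to0$, then a subsequence of $(\sigma^k)$ converges in $\sd$, uniformly on $[0,T]$, to a weak solution starting from $\rho_0$.
\end{lemma}
\begin{proof}
We have $\sd(\sigma^k_t,\sigma^k_{t'})\le LC_\eta|t-t'|+2\Def(\sigma^k)$. Testing with $1\wedge(|x|/R-1)_+$ for $R\geq1$ gives
\[
\sigma_t^k(|x|\ge2R)\le\sigma_0^k(|x|\ge R)+LC_\eta T/R+\Def(\sigma^k).
\]
Each single curve is uniformly continuous and has compact range. The family is therefore equicontinuous and tight, and the Arzel\`a--Ascoli theorem applies. Lemma \ref{lem:cont} and bounded convergence give \eqref{eq:weak} in the limit.
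\end{proof}

\begin{theorem}[Existence]\label{thm:exist}
Under \ref{W}, \ref{A1} and \ref{A2}, every $\rho_0\in\cP(\Rd)$ is the initial datum of a weak solution on $[0,T]$.
\end{theorem}
\begin{proof}
Let $\cL^{(\eps)}_\rho$ be obtained from $\cL_\rho$ by integrating only over $|x-y|>\eps$. Its total jump rate is at most $LC_\eta/\eps$. Start from $\sigma_0=\rho_0$. On $[t_k,t_{k+1}]$, where $t_k=k\eps^2$, let $\sigma$ be the law of the Markov jump process with the frozen generator $\cL^{(\eps)}_{\sigma_{t_k}}$. Then $\sigma$ is $LC_\eta$-Lipschitz for $\sd$. By \eqref{eq:v}, for $[\ph]_1\le1$ and $t\in[t_k,t_{k+1}]$,
\[
\bigl|\cL^{(\eps)}_{\sigma_{t_k}}\ph-\cL_{\sigma_t}\ph\bigr|\le LS(\eps)+2L\cdot LC_\eta\eps^2\cdot C_\eta/\eps .
\]
Hence $\Def(\sigma)\to0$ as $\eps\to0$, and Lemma \ref{lem:compact} concludes the proof.
\end{proof}

\section{Continuum limit on random samples}\label{sec:limit}
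Let $\mu$ be a probability measure and let $x_1,x_2,\dots$ be independent samples of $\mu$. Put $\Phi(r)=\sup_z\mu(B_r(z))$. By covering, $\Phi(4r)\le C\Phi(r)$, and $\Phi(r)\ge cr^d$ for $r\le1$. We add one assumption.
\begin{enumerate}[label=\textbf{(A\arabic*)},start=3]
\item\label{A3} $\sup_{x\ne y}|x-y|^2\eta(x,y)\,\Phi(|x-y|)<\infty$.
\end{enumerate}

\begin{rem}
Clearly \ref{A3} holds if $|x-y|^2\eta$ is bounded. It follows from \ref{A1} if $\eta(x,y)=\vartheta(|x-y|)$ with $\vartheta$ non-increasing. Indeed, given $z$ and $r$, choose $x$ with $|x-z|=3r/4$. Then $C_\eta\ge\frac14r^2\vartheta(r)\mu(B_{r/4}(z))$.
\end{rem}

\subsection{Short edges}
Close pairs of sample points can carry arbitrarily large rates. We modify the test functions so that they do not see these edges.

\begin{proposition}\label{prop:short}
Assume \ref{A2} and \ref{A3}, and let $0<\eps\le1$. There is a sequence $r_n\to0$ such that the following holds almost surely for all large $n$. For every $1$-Lipschitz $\ph$ there is a $2$-Lipschitz $\psi$ with $\|\psi-\ph\|_\infty\le r_n$ and
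\begin{equation}\label{eq:short}
\max_{i\le n}\int_{B_\eps(x_i)}|\psi(y)-\psi(x_i)|\,|x_i-y|\,\eta(x_i,y)\di\mu^n(y)\le48S(\eps)+\eps .
\end{equation}
\end{proposition}
\begin{proof}
Let $\Xi$ consist of the first $N$ sample points, counted with multiplicity, where $N$ is an independent Poisson variable of mean $2n$. Then $\Xi$ is a Poisson process of intensity $2n\mu$, and $N\ge n$ except on an event of probability at most $e^{-cn}$. All exceptional events below have probabilities summable in $n$, so the Borel--Cantelli lemma applies. We fix a large integer $k_0$, on which the constants $C$ do not depend, and then take $n$ large.

\emph{Step 1: levels.} For $0<|x-y|\le\eps$ put $w(x,y)=|x-y|^2\eta(x,y)/n$. Define
\[
E_{k_0}=\{w>2^{-k_0}\},\qquad E_k=\{2^{-k}<w\le2^{1-k}\}\quad(k>k_0).
\]
Empty levels are ignored. Let $R_k=\sup_{E_k}|x-y|$. By \ref{A3} and the properties of $\Phi$,
\begin{equation}\label{eq:Rk}
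n\Phi(R_k)\le C2^k,\qquad R_k\le C(2^k/n)^{1/d}.
\end{equation}
The number $N_k(x)$ of points $y\in\Xi$ with $(x,y)\in E_k$ is a Poisson variable. Its mean $\nu_k(x)$ satisfies
\[
\sum_k2^{-k}\nu_k(x)\le2S(\eps),\qquad \nu_{k_0}(x)\le b_{k_0}:=2^{k_0+1}S(R_{k_0}).
\]
By \eqref{eq:Rk} and \ref{A2}, $b_{k_0}\to0$ as $n\to\infty$.

Call $x\in\Xi$ \emph{$k_0$-bad} if $N_{k_0}(x)\ge1$. For $k>k_0$, call it \emph{$k$-bad} if $N_k(x)\ge6\nu_k(x)+2^{k/2}$, and put $b_k=2^{-2^{k/2}}$. A Poisson variable of mean $\nu$ is at least $t$ with probability at most $2^{-t}$ when $t\geq6\nu$. Since $(x,x)\notin E_k$, the Mecke formula \cite[Theorem 4.1]{LP} gives, for Borel $Q$,
\begin{equation}\label{eq:bad}
\mathbb P(Q\text{ contains a $k$-bad point})\le2n\mu(Q)\,b_k .
\end{equation}
Taking $Q=\Rd$, we may assume that there are no $k$-bad points with $2^k>(\log n)^4$. The remaining $O(\log\log n)$ levels have $R_k\le\ell:=C((\log n)^4/n)^{1/d}$.

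\emph{Step 2: bad cubes are sparse.} At level $k$, tile $\Rd$ by half-open cubes $Q$ of side $R_k$. Write $3Q$ for the closed concentric cube of side $3R_k$. Call $Q$ \emph{bad} if it contains a $k$-bad point. By \eqref{eq:Rk} and \eqref{eq:bad}, this has probability at most $p_k:=C2^kb_k$, where we take $C\ge1$. The event depends only on $\Xi\cap3Q$. These events are therefore independent within each of the $4^d$ classes of cubes whose indices agree modulo $4$.

An \emph{animal} is a finite set of cubes whose union has connected closure. At most $a^u$ animals of $u$ cubes contain a given cube, where $a=a(d)\geq1$. Consider the event that some animal of $u$ cubes contains $t\ge1$ bad cubes of one class. Summing over the position of one of these cubes, we bound its probability by
\[
\sum_Q2n\mu(Q)b_k\;a^u\,2^u\,p_k^{t-1}\le2n(2a)^up_k^t .
\]
For $t=\lceil(4+\log(2a))(u+\log n)/\log(1/p_k)\rceil$ this is at most $2n^{-3}e^{-4u}$. We sum over $u$ and $k$. Outside an exceptional event, every animal of $u$ cubes at level $k$ then contains at most
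\begin{equation}\label{eq:animal}
\beta_k(u+\log n)\quad\text{bad cubes},\qquad\beta_k=C/\log(1/p_k).
\end{equation}
If $b_{k_0}=0$ we put $\beta_{k_0}=0$. We have $\sum_{k>k_0}\beta_k\le C2^{-k_0/2}$, and $\beta_{k_0}\to0$ as $n\to\infty$.

\emph{Step 3: collapsing the bad cubes.} Let $U$ be the union of the sets $3Q$ over the finitely many bad cubes of all levels. The \emph{cost} of a polygonal path is its length outside $U$. Let $D(x,y)$ be the infimal cost of a path from $x$ to $y$. It is a pseudo-distance, and $D(x,y)\le|x-y|$. We claim that
\begin{equation}\label{eq:D}
D(x,y)\ge\tfrac12\bigl(|x-y|-\ell\log n\bigr).
\end{equation}
Fix $D'>D(x,y)$. Among the paths of cost less than $D'$, choose $\Gamma$ whose length $|\Gamma|$ exceeds the infimum by less than the side of every bad cube. Let $Q$ be a bad cube of level $k$. Replacing the part of $\Gamma$ between its first and last visits to $3Q$ by a segment does not increase the cost. Hence that part has length at most $(3\sqrt d+1)R_k$.

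The cubes of level $k$ for which $3Q$ meets $\Gamma$ form an animal of at most $C(|\Gamma|/R_k+1)$ cubes. By \eqref{eq:animal}, the length of $\Gamma$ inside $U$ is at most
\[
C\sum_kR_k\beta_k\bigl(|\Gamma|/R_k+\log n\bigr)\le\tfrac12\bigl(|\Gamma|+\ell\log n\bigr),
\]
once $k_0$ and then $n$ are large. Since $|\Gamma|\ge|x-y|$, this proves \eqref{eq:D}.

\emph{Step 4: the test function.} Set $\psi(x)=\inf_y\{\ph(y)+2D(x,y)\}$. By \eqref{eq:D}, $\ph-r_n\le\psi\le\ph$ with $r_n=\ell\log n$. Moreover $|\psi(x)-\psi(y)|\le2D(x,y)$. Thus $\psi$ is $2$-Lipschitz, and it is constant on $3Q$ for every bad cube $Q$.

If $x_i$ is $k$-bad, the edges of level $k$ contribute nothing to the integral in \eqref{eq:short}. If it is not, there are no such edges when $k=k_0$, and for $k>k_0$ they contribute at most $2\cdot2^{1-k}(6\nu_k(x_i)+2^{k/2})$. The total is at most $48S(\eps)+C2^{-k_0/2}$, which gives \eqref{eq:short} for $k_0$ large.
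\end{proof}

\subsection{Convergence of the graph dynamics}
\begin{theorem}[Continuum limit]\label{thm:limit}
Let $\mu\in\cP(\Rd)$ and $\eta$ satisfy \ref{W} and \ref{A1}--\ref{A3}. Almost surely the following holds, simultaneously for all Lipschitz $K$ and all $\rho_0^n\in\cP(X_n)$ with $\rho_0^n\rightharpoonup\rho_0$. Every subsequence of the solutions $\rho^n$ of \eqref{eq:ode} has a further subsequence converging in $\sd$, uniformly on $[0,T]$, to a weak solution of \eqref{eq:main} starting from $\rho_0$.
\end{theorem}
\begin{proof}
We work on the event that $\mu^n\rightharpoonup\mu$ and that Proposition \ref{prop:short} applies for all rational $\eps$. By Lemma \ref{lem:compact}, it suffices to show that $\Def(\rho^n)\to0$. Given $[\ph]_1\le1$, test \eqref{eq:ode} with the corresponding $\psi$. The error in \eqref{eq:weak} for $\ph$ is then at most
\[
2r_n+T\max_{i\le n}\sup_\rho\bigl|\cL^n_\rho\psi(x_i)-\cL_\rho\ph(x_i)\bigr|.
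\]
Split both generators using a continuous $\chi\colon[0,\infty)\to[0,1]$ that vanishes on $[0,\eps/2]$ and equals $1$ on $[\eps,\infty)$. The parts weighted by $1-\chi(|x-y|)$ total at most $L(49S(\eps)+\eps)$. By \ref{A3},
\begin{equation}\label{eq:long}
\chi(|x-y|)\,q_\rho(x,y)\le C_\eps/(1+|x-y|).
\end{equation}
Hence replacing $\psi$ by $\ph$ in the remaining part costs at most $2C_\eps r_n$. It remains to prove that $\int f\di(\mu^n-\mu)\to0$, uniformly in $x$, $\ph$ and $\rho$, where
\[
f(y)=\chi(|x-y|)\bigl(\ph(y)-\ph(x)\bigr)q_\rho(x,y).
\]

Consider any sequence $f_n$ of such functions, with base points $z_n$. If $|z_n|\to\infty$ along a subsequence, both integrals tend to zero by \eqref{eq:long} and tightness. Otherwise we extract a subsequence along which $z_n\to z$ and the factors of $f_n$ other than $\eta$ converge locally uniformly. By \ref{W} there is then a function $f$ such that, for $\mu$-a.e.\ $y$, we have $f_n(y_n)\to f(y)$ whenever $y_n\to y$. The $f_n$ are uniformly bounded. By the extended continuous mapping theorem \cite[Theorem 4.27]{Kal}, both $\int f_n\di\mu^n$ and $\int f_n\di\mu$ converge to $\int f\di\mu$.

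Thus $\limsup_n\Def(\rho^n)\le TL(49S(\eps)+\eps)$, and we let $\eps\to0$.
\end{proof}

\begin{exm}[Failure without \ref{A3}]\label{ex:highway}
Let $d=1$, $\mu=\Leb|_{[0,1]}$ and $K(x,z)=-x-z$, so that mass moves only to the right. Fix a continuous $\zeta$ with $\one_{[-1,1]}\le\zeta\le\one_{[-2,2]}$. Let $\eta(x,y)=\sum_{k\ge1}\vartheta_k(|x-y|)$, where
\[
\vartheta_k(r)=n_kN_k^3\,\zeta\Bigl(\frac{r-1/N_k}{\delta_k}\Bigr),\qquad\delta_k=\frac1{n_kN_k^2}.
\]
Starting from $n_0=1$, we choose inductively an even $N_k\ge k\sum_{j<k}\|\vartheta_j\|_\infty+2^kn_{k-1}^2$, and then a large $n_k$. Since $\int r^2\vartheta_k\di r\le16/N_k$, conditions \ref{W}, \ref{A1} and \ref{A2} hold. With probability at least $1-2^{-k}$, the first $n_k$ points are more than $2/N_{k+1}$ apart, so they do not see $\vartheta_j$ for $j>k$.

We drop the index $k$ from $n,N,\delta$. For each positive multiple $a<1/(2N)$ of $6\delta$, consider the following event: for $i=0,\dots,N/2$, the interval $a+i/N+[-2\delta,3\delta]$ contains exactly one of the $n$ points, and that point lies in $a+i/N+[0,\delta]$. As $n\to\infty$ with $N$ fixed, the number of these events diverges. By the Poisson limit theorem their probabilities have a positive limit, and any fixed number of them are asymptotically independent. We choose $n_k$ so large that one of them occurs with probability at least $1-2^{-k}$.

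Start the chain at the first of the $N/2+1$ points so obtained. Along this route, each forward jump has rate at least $N^2/2$, while all other jumps have total rate at most $N/k$. The route is therefore completed or left within expected time $1/N$, and it is left early with probability at most $1/k$. Almost surely, then, $\rho_0^{n_k}\rightharpoonup\delta_0$ but $\rho_t^{n_k}([1/2,1])\to1$ for every $t>0$. No subsequence of $(\rho^{n_k})$ has a continuous limit.
\end{exm}

\section{Uniqueness and rate of convergence}

\subsection{Weights of order \texorpdfstring{$s$}{s}}\label{sec:order}
Fix $1\le s<2$ and $m>0$. Let $\osc_r\eta(x,y)$ be the oscillation of $\eta$ on $B_r(x)\times B_r(y)$; it is universally measurable. In this section we assume the following, for some $\Lambda>0$.
\begin{enumerate}[label=\textbf{(F\arabic*)}]
\item\label{F1} $\mu\le\lambda$, where $\lambda$ is a measure with support $M$ such that $\Lambda^{-1}r^m\le\lambda(B_r(x))\le\Lambda r^m$ for $x\in M$ and $0<r\le1$.
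\item\label{F2} $\eta(x,y)\le\Lambda|x-y|^{-m-s}\one_{\{|x-y|\le1\}}$. For all $x\in\Rd$ and $0<8r\le R$,
\[
\int_{\{|x-y|\ge R\}}\osc_r\eta(x,y)\di\lambda(y)\le\Lambda rR^{-1-s}.
\]
\item\label{F3} (Only if $s>1$.) $M$ is $\Rd$ or a compact smooth submanifold without boundary, and $\lambda$ is a multiple of its volume measure. Moreover, $\mu=\varpi\lambda$ with $\varpi$ Lipschitz, and $\eta$ depends only on $x-y$.
\end{enumerate}
The upper bound in \ref{F1} extends, with another constant, to all centres and all bounded radii. Conditions \ref{F1} and \ref{F2} imply \ref{W} (let $r\to0$), \ref{A1} and \ref{A2}.

\begin{exm}
Condition \ref{F2} holds for $\eta=\vartheta(|x-y|)$ if $\vartheta\in C^1(0,\infty)$ vanishes on $[1,\infty)$ and $|\vartheta'(r)|\le Cr^{-m-s-1}$. When $M=\Rd$, finitely many jumps are also allowed. This covers \eqref{eq:frac} and, with $s=1$, the indicator weights of geometric graphs. Any other finite range is reduced to range $1$ by scaling.
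\end{exm}

\subsection{Stability}
For the rest of the section, let $K\in\cC^s$ and $s-1<\gamma<1$. Constants may depend on $\gamma$. Put $\omega(a,b)=\min\{ab^{s-1},a^{s-1}b\}$. Every $F\in\cC^s$ satisfies
\begin{equation}\label{eq:mixed}
|F(p+\xi+\xi')-F(p+\xi)-F(p+\xi')+F(p)|\le C\omega(|\xi|,|\xi'|).
\end{equation}
This is immediate for $s=1$. For $s>1$ it follows by integrating $\nabla F$ along $\xi$ or along $\xi'$. Summing over dyadic $R$, we have for $0<h\le1$
\begin{equation}\label{eq:sum}
\sum_{R\le2}R^{\gamma-s}\omega(R,h)\le h^{s-1}\sum_{R\le h}R^{1+\gamma-s}+h\sum_{R>h}R^{\gamma-1}\le Ch^\gamma .
\end{equation}
Both restrictions on $\gamma$ are used here.

\begin{lemma}[Estimates on the generator]\label{lem:gen}
Let $[\ph]_\gamma\le1$, let $x,x'\in\Rd$, and put $h=\cost(x,x')$.
\begin{enumerate}[label=(\roman*)]
\item Edges of length at most $r$ contribute at most $Cr^{1+\gamma-s}$, in absolute value, to $\cL_\rho\ph(x)$. Moreover, $|\cL_\rho\ph|\le C$ and $|\cL_\rho\ph(x)-\cL_\rho\ph(x')|\le Ch^{1+\gamma-s}\log(2/h)$.
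\item $|\cL_\rho\ph-\cL_\sigma\ph|\le C\sd_\gamma(\rho,\sigma)$.
\item If $x,x'\in M$ and $\ph(x)-\ph(x')=h^\gamma$, then $\cL_\rho\ph(x)-\cL_\rho\ph(x')\le Ch^\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We write $q=q_\rho$ and $v=v_\rho$. We use throughout that $\int_{A_R(x)}\eta(x,y)\di\lambda(y)\le CR^{-s}$. Summation over annuli gives the first two claims of (i). For the remaining claim of (i), and for (iii), we may therefore assume that $h=|x-x'|$ is positive and small.

(i) The points with $|x-y|<8h$ contribute at most $Ch^{1+\gamma-s}$ to either generator. Elsewhere we write the difference of the integrands as
\begin{equation}\label{eq:diff}
\bigl(\ph(y)-\ph(x)\bigr)\bigl(q(x,y)-q(x',y)\bigr)-\bigl(\ph(x)-\ph(x')\bigr)q(x',y).
\end{equation}
We have $|q(x,y)-q(x',y)|\le Lh\,\eta(x',y)+L|x-y|\osc_h\eta(x,y)$. By \ref{F2}, for $R\ge8h$,
\begin{equation}\label{eq:qosc}
\int_{A_R(x)}|q(x,y)-q(x',y)|\di\mu(y)\le ChR^{-s}.
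\end{equation}
The integral of the modulus of \eqref{eq:diff} over $A_R(x)$ is thus at most $C(hR^{\gamma-s}+h^\gamma R^{1-s})$, and it vanishes for $R\geq2$. Summing over $R=2^j\cdot8h$ proves (i).

(ii) Let $\pi$ be optimal for $\sd_\gamma(\rho,\sigma)$. For $|x-y|\le1$, \eqref{eq:mixed} and the Lipschitz bound on $K$ give
\[
|v_\rho(x,y)-v_\sigma(x,y)|\le C\iint\omega\bigl(|x-y|,\cost(z,z')\bigr)\di\pi(z,z').
\]
Multiply by $|x-y|^\gamma\eta(x,y)$, integrate over annuli and apply \eqref{eq:sum}.

(iii) Suppose first that $s=1$. We argue as in (i), but the last term of \eqref{eq:diff} is now non-positive and can be dropped. By \eqref{eq:qosc}, what remains is at most $Ch^\gamma+Ch\sum_{R\ge8h}R^{\gamma-1}\le Ch^\gamma$.

Suppose now that $s>1$. There is a diffeomorphism $\Psi$ of $M$, with Jacobian $J$, such that
\begin{equation}\label{eq:Psi}
\Psi(x)=x',\qquad|\Psi(y)-y|+|J(y)-1|\le Ch,\qquad|\Psi(y)-x'-(y-x)|\le Ch|x-y|.
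\end{equation}
If $M=\Rd$, take the translation by $x'-x$. Otherwise take a translation in a chart of a fixed finite atlas, cut off by a smooth bump function; it differs from the identity by $O(h)$ in $C^1$. Put $\tilde q(y)=q(x',\Psi(y))\,\varpi(\Psi(y))J(y)$. Changing variables in $\cL_\rho\ph(x')$ gives
\begin{align*}
\cL_\rho\ph(x)-\cL_\rho\ph(x')={}&\int\bigl(\ph(y)-\ph(x)\bigr)\bigl(q(x,y)\varpi(y)-\tilde q(y)\bigr)\di\lambda(y)\\
&+\int\bigl(\ph(y)-\ph(\Psi(y))-h^\gamma\bigr)\tilde q(y)\di\lambda(y).
\end{align*}
By \eqref{eq:Psi}, $|\Psi(y)-y|\le h(1+C|x-y|)$. The bracket in the second integral is therefore at most $Ch^\gamma|x-y|$. Since $\tilde q(y)\le C|x-y|^{1-m-s}\one_{\{|x-y|\le2\}}$, that integral is at most $Ch^\gamma$.

For the first integral, let $y\in A_R(x)\cap M$ with $R\le2$, and put $y'=x+\Psi(y)-x'$. Then $|y'-y|\le ChR$ and $\eta(x',\Psi(y))=\eta(x,y')$. Applying \eqref{eq:mixed} to the function $v(\cdot,0)$, which is bounded in $\cC^s$ uniformly in $\rho$, we obtain
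\[
|v(x',\Psi(y))-v(x,y)|\le|v(x',\Psi(y))-v(x,y')|+L|y'-y|\le C\bigl(\omega(R,h)+hR\bigr).
\]
By \ref{F2} with $r=ChR$, we have $\int_{A_R(x)}|\eta(x,y')-\eta(x,y)|\di\lambda(y)\le ChR^{-s}$. Also $|\varpi(\Psi(y))J(y)-\varpi(y)|\le Ch$. Since $hR\le C\omega(R,h)$, these estimates give
\[
\int_{A_R(x)}|q(x,y)\varpi(y)-\tilde q(y)|\di\lambda(y)\le C\omega(R,h)R^{-s}.
\]
By \eqref{eq:sum}, the first integral is also at most $Ch^\gamma$.
\end{proof}

By Lemma \ref{lem:gen}(i) and approximation, weak solutions satisfy \eqref{eq:weak} whenever $[\ph]_\gamma<\infty$. By (i) and (ii), the time integrand in \eqref{eq:weak} is continuous. Call a curve $\sigma$ in $\cP(M)$ a \emph{$\delta$-solution} if, for each $\ph$ with $[\ph]_\gamma\le1$, the map $t\mapsto\int\ph\di\sigma_t$ is continuously differentiable and
\[
\Bigl|\frac{\mathrm d}{\mathrm dt}\int\ph\di\sigma_t-\int\cL_{\sigma_t}\ph\di\sigma_t\Bigr|\le\delta .
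\]
Weak solutions starting in $\cP(M)$ are thus $0$-solutions.

\begin{theorem}[Uniqueness and stability]\label{thm:unique}
Assume \ref{F1}--\ref{F3}, $K\in\cC^s$ and $s-1<\gamma<1$. Every $\rho_0\in\cP(M)$ is the initial datum of exactly one weak solution $\rho$. Every $\delta$-solution $\sigma$ satisfies
\[
\sd_\gamma(\rho_t,\sigma_t)\le e^{Ct}\bigl(\sd_\gamma(\rho_0,\sigma_0)+\delta t\bigr).
\]
\end{theorem}
\begin{proof}
Existence is Theorem \ref{thm:exist}, and uniqueness follows from the estimate with $\delta=0$. By Lemma \ref{lem:gen}(i), $F(t)=\sd_\gamma(\rho_t,\sigma_t)$ is Lipschitz. Let $t\in(0,T)$ be a point of differentiability, and let $\ph$ and $\pi$ be optimal for $F(t)$. The function $\tau\mapsto\int\ph\di(\rho_\tau-\sigma_\tau)$ lies below $F$ and touches it at $t$, so the two derivatives agree there. By Lemma \ref{lem:gen}(iii) and (ii),
\[
F'(t)\le\iint\bigl(\cL_{\rho_t}\ph(x)-\cL_{\rho_t}\ph(x')\bigr)\di\pi(x,x')+\int\bigl(\cL_{\rho_t}\ph-\cL_{\sigma_t}\ph\bigr)\di\sigma_t+\delta\le CF(t)+\delta .
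\]
Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Rate on random samples}
Let now $\mu$ be a compactly supported probability measure. Let $\ell$ be the smallest dyadic number with $\ell^m\ge(\log n)/n$. Let $\cG_n$ be the event that $X_n\subset\supp\mu$ and that
\begin{equation}\label{eq:good}
|\mu^n(Q)-\mu(Q)|\le C_1(\ell/r)^{m/2}r^m
\end{equation}
for every dyadic cube $Q$ of side $r\in[\ell,1]$. We have $\mu(Q)\le Cr^m$, and at most $C\ell^{-d}$ such cubes meet $\supp\mu$. Bernstein's inequality and a union bound give $\mathbb P(\cG_n)\ge1-Cn^{-2}$ for $C_1$ large. On $\cG_n$ we have $\mu^n(B_r(x))\le Cr^m$ for all $x$ and all $r\ge\ell$ in any bounded range.

\begin{lemma}[Quadrature]\label{lem:quad}
Let $R\in[\ell,1]$ be dyadic. Let $f$ be a Borel function that vanishes outside a ball of radius $4R$ and satisfies
\[
|f|\le R^{-m},\qquad\int\osc_{B_r(y)}f\di\lambda(y)\le(r/R)^\gamma\quad\text{for }0<r\le R/32.
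\]
Then, on $\cG_n$, $\bigl|\int f\di(\mu^n-\mu)\bigr|\le C(\ell/R)^{\min\{\gamma,m/2\}}\log n$.
\end{lemma}
\begin{proof}
The size and support of $f$ extend the oscillation bound to $r\le3\sqrt d\,R$, up to a constant. For each dyadic cube $Q$ of side $r\in[\ell,R]$ that meets $\supp\mu$, choose $y_Q\in Q\cap\supp\mu$. Let $o_Q$ be the oscillation of $f$ on $B_{2\sqrt d\,r}(y_Q)$. For fixed $r$, the balls $B_r(y_Q)$ have bounded overlap and $\lambda$-measure at least $r^m/\Lambda$. Hence
\[
\sum_Qr^mo_Q\le C\int\osc_{B_{3\sqrt d\,r}(y)}f\di\lambda(y)\le C(r/R)^\gamma .
\]
Put $f_r=\sum_Qf(y_Q)\one_Q$. Only boundedly many cubes contribute to $f_R$. For $r<R$, the difference $f_r-f_{2r}$ is constant on each $Q$ and is bounded there by $o_Q$. By \eqref{eq:good},
\[
\Bigl|\int f_R\di(\mu^n-\mu)\Bigr|\le C(\ell/R)^{m/2},\qquad\Bigl|\int(f_r-f_{2r})\di(\mu^n-\mu)\Bigr|\le C(\ell/r)^{m/2}(r/R)^\gamma .
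\]
Also $\int|f-f_\ell|\di(\mu^n+\mu)\le C(\ell/R)^\gamma$. Each of these $O(\log n)$ terms is at most $C(\ell/R)^{\min\{\gamma,m/2\}}$.
\end{proof}

\begin{theorem}[Rate of convergence]\label{thm:rate}
Assume \ref{F1}--\ref{F3} and $K\in\cC^s$, and let $\mu$ be a compactly supported probability measure. Let $0<\kappa<1$ and $T>0$. With probability at least $1-Cn^{-2}$, estimate \eqref{eq:rate} holds simultaneously for all $\rho_0^n\in\cP(X_n)$ and $\rho_0\in\cP(M)$. For $\rho_0^n=\mu^n$ and $\rho_0=\mu$, its left-hand side is at most $Cn^{-(1-\kappa)\theta}$ on the same event.
\end{theorem}
\begin{proof}
We work on $\cG_n$. Every ball of radius $2\ell$ contains at most $N=\lceil C\log n\rceil$ sample points. Join two sample points if their distance is at most $\ell/N$. Each connected component has diameter at most $\ell$, since otherwise a simple path would have $N+1$ vertices in a ball of radius $\ell$. Let $\Pi\colon X_n\to X_n$ send each point to a fixed representative of its component, and put $\sigma_t=\Pi_\#\rho_t^n$. Then $\sd_\gamma(\sigma_t,\rho_t^n)\le\ell^\gamma$. We claim that $\sigma$ is a $\delta_n$-solution, where
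\[
\delta_n=C\ell^{\min\{1+\gamma-s,\,m/2\}}(\log n)^{m+s+1}.
\]
Let $[\ph]_\gamma\le1$. Then $\frac{\mathrm d}{\mathrm dt}\int\ph\di\sigma_t=\int\cL^n_{\rho^n_t}(\ph\circ\Pi)\di\rho^n_t$. By Lemma \ref{lem:gen}(i) and (ii),
\[
|\cL_{\rho_t^n}\ph(x)-\cL_{\sigma_t}\ph(\Pi x)|\le C\ell^{1+\gamma-s}\log n .
\]
It therefore suffices to bound $|\cL_\rho^n(\ph\circ\Pi)(x)-\cL_\rho\ph(x)|$ by a multiple of $\delta_n$, for all $x\in X_n$ and all $\rho$. Put $\chi_R(y)=1\wedge(|x-y|/R-1)_+$.

Consider first the parts of the generators weighted by $1-\chi_\ell$. The continuum part is at most $C\ell^{1+\gamma-s}$. In the graph part there are at most $N$ terms, and those with $|x-y|\le\ell/N$ vanish. Since $N/n\le C\ell^m$, this part is at most
\[
C\,\frac Nn\,\ell^\gamma(\ell/N)^{1-m-s}\le C\ell^{1+\gamma-s}(\log n)^{m+s-1}.
\]

In the graph part weighted by $\chi_\ell$, replacing $\ph\circ\Pi$ by $\ph$ costs at most
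\[
2\ell^\gamma\int_{\{|x-y|\ge\ell\}}q_\rho(x,y)\di\mu^n(y)\le C\ell^{1+\gamma-s}\log n.
\]
What remains is the sum, over dyadic $R\in[\ell,1]$, of $\int g_R(y)\eta(x,y)\di(\mu^n-\mu)(y)$, where
\[
g_R(y)=\bigl(\chi_R(y)-\chi_{2R}(y)\bigr)\bigl(\ph(y)-\ph(x)\bigr)v_\rho(x,y)_+ .
\]
The function $g_R$ is supported in $\{R\le|x-y|\le4R\}$ and bounded by $CR^{1+\gamma}$. Its oscillation on balls of radius $r\le R$ is at most $CR^{1+\gamma}(r/R)^\gamma$. By \ref{F2}, Lemma \ref{lem:quad} applies to $g_R\,\eta(x,\cdot)/(CR^{1+\gamma-s})$. As $1+\gamma-s\le\gamma$, the sum is at most
\[
C\log n\sum_RR^{1+\gamma-s}(\ell/R)^{\min\{\gamma,m/2\}}\le C\ell^{\min\{1+\gamma-s,\,m/2\}}(\log n)^2 .
\]
This proves the claim. Theorem \ref{thm:unique} now gives
\[
\sup_{t\le T}\sd(\rho_t^n,\rho_t)\le C\bigl(\sd_\gamma(\rho_0^n,\rho_0)+\delta_n\bigr).
\]
Since $\sd_\gamma\le\sd^\gamma$, taking $\gamma$ close to $1$ yields \eqref{eq:rate}. Finally, Lemma \ref{lem:quad} with $R=1$ and a finite Lipschitz partition of unity give $\sd_\gamma(\mu^n,\mu)\le C\delta_n$. This proves the last assertion.
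\end{proof}

\section{Optimality}
Throughout this section, $\eta$ is the weight \eqref{eq:frac}.

\subsection{Non-uniqueness}
\begin{theorem}\label{thm:nonunique}
Let $1<s<2$. In each of the following situations, some finitely supported $\rho_0\in\cP(\supp\mu)$ is the initial datum of two distinct weak solutions on $[0,T]$.
\begin{enumerate}[label=(\roman*)]
\item $d\ge1$, $\mu=\Leb$, and $K$ is a suitable translation-invariant kernel in $\cC^\alpha$, for any given $\alpha\in(1,s)$.
\item $d\ge2$, $K(x,z)=-x^1-z^1$, and $\mu=\Leb|_\Omega$ for a suitable bounded open set $\Omega$.
\end{enumerate}
\end{theorem}
In (i), only the regularity of $K$ in Theorem \ref{thm:unique} is violated. In (ii), only \ref{F3} is violated. Both examples satisfy the standing assumptions of \cite{EPSS}.

\begin{proof}[Proof of (i)]
Let $f(t)=(1\wedge t_+)^{\alpha-1}$. Let $g$ be the odd function with
\[
g(t)=f\bigl(t\wedge(3-t)\bigr)-f(t-4)\qquad(t\ge0).
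\]
Then $|g(t)|\le f(|t|)$, $g=f$ on $[0,1]$, $g\ge0$ on $[0,4]$, and $g(4+t)=-f(t)$ for $t\ge-1$. Put $K(x,z)=\int_0^{x^1-z^1}g$. This kernel is symmetric and belongs to $\cC^\alpha$.

Let $\mathcal S$ be the closed class of probability measures that are concentrated on $\{|x^1|\ge2\}$ and invariant under $x^1\mapsto-x^1$. For $\rho\in\mathcal S$, let $\nu$ be the law of $b=|x^1|-2$. Then $v_\rho(x,y)=W(x^1)-W(y^1)$, where $W$ is even and
\begin{equation}\label{eq:W}
2W'(2+a)=\int\bigl(g(a-b)-f(a+b)\bigr)\di\nu(b)\qquad(a\ge-1).
\end{equation}
The integrand is non-positive. For $a\ge0$, this follows from $|g(a-b)|\le f(|a-b|)$. For $-1\le a<0$, either $b-a\le4$ and $g(a-b)\le0$, or $a+b>1$ and $f(a+b)=1$. Hence every jump from $\{|x^1|\ge2\}$ increases $|x^1|$. The scheme in the proof of Theorem \ref{thm:exist} therefore produces solutions that stay in $\mathcal S$.

Let $\rho_0=\frac12(\delta_{2\be}+\delta_{-2\be})$, so that $\nu=\delta_0$. By \eqref{eq:W}, $W$ is then constant on $[2,3]$ and non-increasing on $[1,2]$. Hence $\rho_0$ is stationary.

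To obtain a second solution, let $\rho^J$ be a solution in $\mathcal S$ starting from the two atoms of mass $\frac12$ at $\pm(2+2^{1-J})\be$, where $J\geq3$. Put
\[
\ph_r=1\wedge(b/r-1)_+,\qquad p_r(t)=\int\ph_r\di\rho_t^J .
\]
Each $p_r$ is non-decreasing, and $p_{2^{-J}}(0)=1$. Testing with $1\wedge(b-3)_+$ gives $t_0\in(0,T]$, independent of $J$, such that $\nu_t((4,\infty))\le1/4$ for $t\le t_0$.

Suppose that $r\le1/8$, $t\le t_0$ and $p_r(t)\ge1/2$. Then $\nu_t([r,4])\ge1/4$. For $0\le a\le6r$ and $r\le b\le4$ we have
\[
g(a-b)-f(a+b)\le f(a)-f(a+r)\le-cr^{\alpha-1}.
\]
Thus $W'\le-cr^{\alpha-1}$ on $[2,2+6r]$. Take $x$ with $2\le x^1<2+4r$. Consider the ball of radius $r/2$ centred at the point obtained from $x$ by changing $x^1$ to $2+11r/2$. On this ball, $\ph_{2r}=1$ and $q(x,\cdot)\ge cr^{\alpha-d-s}$. All other jumps contribute non-negatively to $\cL\ph_{2r}(x)$. By symmetry,
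\[
p_{2r}'\ge cr^{\alpha-s}(1-p_{2r}).
\]
So $p_{2r}$ reaches $1/2$ within a further time $Cr^{s-\alpha}$, as long as $t_0$ is not exceeded. Since $\alpha<s$, these times are summable over dyadic scales. It follows that $p_r(C'r^{s-\alpha})\ge1/2$ for every sufficiently small dyadic $r$ and every $J$ with $2^{-J}\le r$, where $C'$ is independent of $J$ and $r$.

By Lemma \ref{lem:compact}, a subsequence of $(\rho^J)$ converges to a solution starting from $\rho_0$ with the same property. As $\int\ph_r\di\rho_0=0$, this solution is not stationary.
\end{proof}

\begin{proof}[Proof of (ii)]
Since $d\ge2$ and $1<s<2$, we can choose $a$ with
\[
1<\frac{d+s-2}{d-1}<a<\frac1{2-s}.
\]
Write $x=(x^1,\bar x)$, and let $\Omega=\{0<x^1<1,\ |\bar x|<(x^1)^a\}$ and $\rho_0=\delta_0$. The equation is linear, with $q(x,y)=(y^1-x^1)_+\eta(x,y)$. The total rate at the tip is finite:
\[
\Theta=\int_\Omega q(0,y)\di y\le C\int_0^1u^{1-d-s+a(d-1)}\di u<\infty .
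\]
Let $\sigma$ be a solution starting from $q(0,\cdot)\mu/\Theta$. Differentiation shows that
\[
e^{-\Theta t}\delta_0+\int_0^t\Theta e^{-\Theta\tau}\sigma_{t-\tau}\di\tau
\]
is a solution starting from $\delta_0$. It has an atom at $0$ at all times.

Next, let $\rho^\eps$ be a solution starting from $\delta_{\eps\be}$. It stays in $\overline\Omega\cap\{x^1\ge\eps\}$. On this set $\ph=(x^1)^p$ is Lipschitz and $\cL\ph\ge0$, where we choose $2p=1-a(2-s)\in(0,1)$. If $x^1=u\le1/4$, then the cylinder $\{u+u^a<y^1<u+2u^a,\ |\bar y|<u^a\}$ lies in $\Omega\cap B_{3u^a}(x)$. Integrating over it gives
\[
\cL\ph(x)\ge c\,u^{p-1+a}\,u^{a(1-d-s)}\,u^{ad}=c\,u^{-p}.
\]
Since $0\le\ph\le1$, it follows that $\int_0^T\rho_t^\eps(x^1<r)\di t\le Cr^p$ for $r\le1/4$. By Lemma \ref{lem:compact} and Fatou's lemma, a limit as $\eps\to0$ is a solution starting from $\delta_0$ that has no atom at $0$ for a.e.\ $t$.
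\end{proof}

\subsection{Lower bound on the rate}
\begin{theorem}\label{thm:lower}
Let $d\geq1$ and $1\le s<2$. Let $\mu$ be a probability measure with a compactly supported Lipschitz density $\varpi$, and let $K(x,z)=-x^1-z^1$, $\rho_0=\mu$ and $\rho_0^n=\mu^n$. Put $\mathcal E_n=\E\sup_{t\le T}\sd(\rho_t^n,\rho_t)$. Then, with $\theta=\min\{(2-s)/d,1/2\}$,
\[
\limsup_{n\to\infty}n^\theta\mathcal E_n>0 .
\]
\end{theorem}
\begin{proof}
At $t=0$, the central limit theorem for a fixed test function gives $\mathcal E_n\ge cn^{-1/2}$. The test function $1\wedge\dist(\cdot,X_n)$ gives $\mathcal E_n\ge cn^{-1/d}$. It therefore suffices to show that, for $s>1$ and large $n$,
\begin{equation}\label{eq:lowgoal}
\mathcal E_n+\mathcal E_{n-1}\ge cr^{2-s},\qquad r=n^{-1/d}.
\end{equation}

The equation is again linear, with $q(x,y)=(y^1-x^1)_+\eta(x,y)$. For $N\le n$, let $Y^N$ be the Markov chain on $\{x_1,\dots,x_N\}$ that starts at $x_1$ and has rates $q(x_i,x_j)/n$. Expectations refer to both the sample and the chain. By exchangeability, $Y_t^N$ has law $\E\rho^N_{Nt/n}$. Put $H_t^N(y)=\frac1n\int_0^tq(Y^N_\tau,y)\di\tau$. For Borel $G\ge0$ and $N\geq2$,
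\begin{equation}\label{eq:loo}
\E\frac1n\sum_{j\le N}G(x_j-Y^N_t)\,q(Y^N_t,x_j)=\frac{N-1}n\,\E\int G(y-Y_t^{N-1})\,q(Y_t^{N-1},y)\,e^{-H_t^{N-1}(y)}\di\mu(y).
\end{equation}
Indeed, every jump increases the first coordinate. The term $j=1$ thus vanishes, and the $j$th term vanishes once the chain has visited $x_j$. The chain killed on jumping to $x_j$ is the chain on the other $N-1$ points, killed at rate $q(\cdot,x_j)/n$. Finally, $x_j$ is independent of those points.

Write $Y=Y^{n-1}$ and $H=H^{n-1}$, and define
\[
B(x)=\int(y^1-x^1)q(x,y)\di\mu(y),\qquad\Delta(t)=\E\int(y-Y_t)^1\,q(Y_t,y)\bigl(1-e^{-H_t(y)}\bigr)\di\mu(y).
\]
The function $B$ is the convolution of $\varpi$ with an integrable kernel, so it is bounded and Lipschitz. All measures involved are supported in the compact set $\supp\mu$. By \eqref{eq:weak} and by \eqref{eq:loo} with $N=n$,
\[
\frac{\mathrm d}{\mathrm dt}\int x^1\di\rho_t=\int B\di\rho_t,\qquad\frac{\mathrm d}{\mathrm dt}\E(Y_t^n)^1\le\E B(Y_t)-\Delta(t).
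\]
Also $|\E B(Y_t)-\int B\di\rho_t|\le C(\mathcal E_{n-1}+1/n)$. Integrating in time gives
\begin{equation}\label{eq:Delta}
\int_0^T\Delta(t)\di t\le C(\mathcal E_n+\mathcal E_{n-1}+1/n).
\end{equation}

We now bound $\Delta$ from below. By \eqref{eq:loo} with $N=n-1$, the expected sum of $G$ over the jumps of $Y$ in a time interval $I$ is at most $|I|\sup_x\int G(y-x)q(x,y)\di\mu(y)$. The choice $G(\xi)=|\xi|$ gives $\E|Y_t-Y_0|\le Ct$. Since $Y_0$ has law $\mu$, there are $c_0>0$ and $t_0\in(0,T]$ such that
\[
\mathbb P\bigl(\varpi(Y_t)\ge2c_0\bigr)\ge3/4\qquad(t\le t_0).
\]
For $G(\xi)=1\wedge(|\xi|/r)$, the supremum above is at most $Cr^{1-s}$, because $1<s<2$. Let $\tau_0=c_1r^{s-1}$ with $c_1$ small, and let $t\in[\tau_0,t_0]$. By Markov's inequality, with probability at least $3/4$ the jumps of $Y$ during $[t-\tau_0,t]$ have total length less than $r$.

Both events occur with probability at least $1/2$. When they do, take $y\in B_r(Y_t+3r\be)$. For large $n$ we have $\varpi(y)\ge c_0$, and $q(Y_\tau,y)\ge cr^{1-d-s}$ for all $\tau\in[t-\tau_0,t]$. Hence $H_t(y)\ge c\,\tau_0r^{1-d-s}/n=c\,c_1$. Integrating over this ball yields $\Delta(t)\ge cr^{2-s}$ on $[\tau_0,t_0]$. Since $\tau_0\to0$ and $1/n=o(r^{2-s})$, \eqref{eq:Delta} gives \eqref{eq:lowgoal}.
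\end{proof}

Since $\sd\le1$, Theorem \ref{thm:rate} gives $\mathcal E_n\le Cn^{-(1-\kappa)\theta}$ in this example. Its exponent is therefore optimal for every $d$ and $s$.

\appendix
\section{Absence of concentration for weights of order one}\label{app}
In \cite[Section 1.2]{EPSS} it is suggested that an atom forms in finite time when $d=1$, $\mu=\Leb$, $\eta=|x-y|^{-2}$, $K(x,z)=|x-z|$ and $\rho_0=\Leb|_{[-1/2,1/2]}$. Even measures on this interval generate even convex potentials, so no jump leaves the interval. A solution is thus provided by the scheme of Theorem \ref{thm:exist}, applied to the weight cut off at distance $1$. The next result, with $m=1$ and $p=1/2$, shows that no solution of this problem ever has an atom.

\begin{proposition}
Suppose that $\mu(B_r(x))\le\Lambda r^m$ for all $x$ and $r$, that $\eta\le\Lambda|x-y|^{-m-1}$, and that $K$ is Lipschitz. Let $\rho$ satisfy Definition \ref{def:sol} and the integrability condition $\int_0^T\!\iint\cost\,q_{\rho_t}\di\mu\di\rho_t\di t<\infty$ of \cite{EPSS}. Then, for $0<p<m$ and $a\in\Rd$,
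\[
\int\bigl(1\vee|x-a|^{-p}\bigr)\di\rho_t\le e^{Ct}\int\bigl(1\vee|x-a|^{-p}\bigr)\di\rho_0 .
\]
\end{proposition}
\begin{proof}
Let $\psi(x)=1\vee(|x-a|\vee\eps)^{-p}$. Then $\psi-1$ is Lipschitz with compact support, so it is an admissible test function. Put $r=|x-a|$. The difference $\psi(y)-\psi(x)$ is positive only if $r>\eps$ and $|y-a|<r$, and it is then at most $|y-a|^{-p}-r^{-p}$. We use $q_\rho\le C|x-y|^{-m}$ and split according to whether $|x-y|\le r/2$. For $r>\eps$ this gives
\[
\cL_\rho\psi(x)\le Cr^{-p-1}\int_{B_{r/2}(x)}|x-y|^{1-m}\di\mu(y)+Cr^{-m}\int_{B_r(a)}|y-a|^{-p}\di\mu(y)\le Cr^{-p}.
\]
Hence $\cL_\rho\psi\le C\psi$ everywhere. Apply Gronwall's lemma and let $\eps\to0$.
\end{proof}

\end{document}
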